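\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}

\newcommand{\prob}[3]{\begin{description}\itemsep0pt
\item[\normalfont\it Name] #1
\item[\normalfont\it Instance] #2
\item[\normalfont\it Output] #3
\end{description}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Ham}[1]{\mathsf{Ham}(#1)}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\StoqMA}{\mathsf{StoqMA}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\apex}{\mathrm{top}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}

\begin{document}
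\title{Classifying the complexity of two-body qudit Hamiltonians is undecidable unless $\QMA=\NP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed interaction $G$ between two $d$-level quantum systems, let $\Ham{G}$ be the problem of estimating the ground energy of a weighted sum of copies of~$G$. Cubitt and Montanaro classified its complexity for $d=2$, and the extension to larger~$d$ has been open. We construct a dimension~$d$, a line of interactions $G_t=G_0+tG_1$ and an uncomputable number~$\Omega$ such that, for rational $t\in[0,1]$: (i) if $t<\Omega$, then $\Ham{G_t}$ is $\NP$-complete, (ii) if $t>\Omega$, then $\Ham{G_t}$ is $\QMA$-complete. Hence, unless $\QMA=\NP$, the classification has no effective extension to qudits, even for a single two-body interaction in a fixed dimension.
\end{abstract}

\section{Introduction}

\emph{Local Hamiltonians} are the quantum counterpart of constraint satisfaction problems. Variables become $d$-level systems, called \emph{qudits} (or \emph{qubits}, when $d=2$), and constraints become Hermitian matrices, called \emph{interactions}, which act on a few qudits at a time. The optimum becomes the least eigenvalue of a sum of interactions, which is called the \emph{ground energy}. Estimating it is complete for $\QMA$, the quantum analogue of $\NP$~\cite{KSV}.

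A model in physics typically allows only a few kinds of interaction. It is therefore natural to fix a finite set $\calS$ of interactions, as Schaefer~\cite{Schaefer} did with Boolean relations. An \emph{$\calS$-Hamiltonian} is a sum $H=\sum_j w_jh_j$, in which each $h_j$ is a member of $\calS$ applied to an ordered tuple of distinct qudits. The weights $w_j$ may have either sign. We write $\lambda(H)$ for the ground energy and consider the following promise problem.

\prob{$\Ham{\calS}$.}
{An $\calS$-Hamiltonian $H$ with integer weights, and rationals $\mu_0<\mu_1$. The weights and $\lceil 1/(\mu_1-\mu_0)\rceil$ are given in unary.}
{``Yes'' if $\lambda(H)\leq\mu_0$, and ``No'' if $\lambda(H)\geq\mu_1$.}

By scaling and rounding, this is equivalent to the usual formulation with polynomially bounded real weights. We omit the braces when $\calS$ has one element.

For interactions on at most two qubits, the complexity was determined by Cubitt and Montanaro~\cite{CM}, with the third case below identified by Bravyi and Hastings~\cite{BH}. Here $X$, $Y$ and $Z$ denote the Pauli matrices.
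\begin{itemize}
\item If every member of $\calS$ is a sum of one-qubit terms, then $\Ham{\calS}$ is in $\Ptime$.
\item Otherwise, if a single change of basis of $\C^2$ makes all members diagonal, then $\Ham{\calS}$ is $\NP$-complete.
\item Otherwise, if such a change of basis makes every member a multiple of $Z\otimes Z$ plus one-qubit terms, then $\Ham{\calS}$ is $\StoqMA$-complete.
\item Otherwise, $\Ham{\calS}$ is $\QMA$-complete.
\end{itemize}

This left open the problem of classifying interactions on qudits. The most general result that we know of is due to Piddock and Montanaro~\cite{PM}. They assume that all one-qudit terms are available for free, so that any qudit can be pinned to any subspace. Under that assumption, they show that every non-trivial set of interactions is either stoquastic or universal, and they give a simple test which tells the two cases apart. Without the assumption they obtain $\QMA$-completeness for particular families, including the $SU(d)$ and $SU(2)$ Heisenberg interactions. More recent work has studied positive weights on qubits~\cite{MS} and hardness for specific unweighted interactions~\cite{Hecker}.

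The classical theory suggests that the assumption should be removable. Finite-valued constraint satisfaction problems, which correspond to diagonal interactions, have a dichotomy with a decidable criterion over every finite domain~\cite{TZ}. For approximate counting over the Boolean domain, Galanis, Goldberg and Yang~\cite{GGY} removed the analogous pinning assumption, even when degrees are bounded and, as in the quantum setting, constraints may not repeat variables.

We show that the situation for qudits is different. The following is a simplified form of our result. Complexity classes are understood as classes of promise problems.

\begin{theorem}\label{thm:simple}
There is an integer $d$ with the following property. Unless $\QMA=\NP$, no algorithm decides, given a two-qudit interaction $G$ of local dimension~$d$ with rational entries, whether $\Ham{G}$ is $\NP$-complete or $\QMA$-complete. This holds even under the promise that one of the two is the case.
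\end{theorem}

The full version, Theorem~\ref{thm:main}, needs no complexity assumption. It determines the complexity at every rational point of a line segment of interactions, and it allows the transition from $\NP$ to $\QMA$ to be placed at an uncomputable point. It also shows, unconditionally, that no algorithm decides whether all $G$-Hamiltonians have product ground states.

Theorem~\ref{thm:simple} excludes every classification whose criterion can be checked, as the criteria of~\cite{Schaefer,CM,PM,TZ} can. It does not exhibit a problem outside the four classes listed above, and we do not know whether one exists. Our dimension $d$ is very large, and we have not tried to reduce it.

Undecidability is known for the spectral gap~\cite{CPW}, and there are lattice models whose phase transitions lie at uncomputable points~\cite{PLC}. Those results concern a translation-invariant Hamiltonian on a prescribed lattice. In $\Ham{G}$ the input chooses the graph, the weights and their signs. Our main task is to prove an upper bound which holds for all such choices.

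\section{Definitions and the Main Theorem}\label{sec:defs}

The qudits of a Hamiltonian are called \emph{sites}. We write $h(i,j)$ for the interaction $h$ applied to the ordered pair of sites $(i,j)$. The \emph{total weight} of $\sum_jw_jh_j$ is $\sum_j|w_j|$. A \emph{basis state} is a tensor product of standard basis vectors, one for each site.

\begin{definition}
A real number $\Omega$ is \emph{right-computable} if it is the limit of a computable non-increasing sequence $\omega_1\geq\omega_2\geq\cdots$ of rationals.
\end{definition}

No rate of convergence is required, so a right-computable number need not be computable. Our main theorem, which is proved in Section~\ref{sec:final}, is as follows.

\newcommand{\statemain}{Let $\Omega\in(0,1)$ be right-computable. There are an integer $d$ and symmetric rational matrices $G_0,G_1$ on $\C^d\otimes\C^d$ such that the following hold for every rational $t\in[0,1]$, where $G_t=G_0+tG_1$.
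\begin{enumerate}
\item If $t\leq\Omega$, then every $G_t$-Hamiltonian has a ground state which is a basis state, and $\Ham{G_t}$ is $\NP$-complete.
\item If $t>\Omega$, then some $G_t$-Hamiltonian has no product ground state, and $\Ham{G_t}$ is $\QMA$-complete.
\end{enumerate}}
\begin{theorem}\label{thm:main}
\statemain
\end{theorem}

\section{Outline of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

Our construction resembles the way in which Galanis, Goldberg and Yang~\cite{GGY} cope with a language that does not provide pinning. They make the language produce the missing constraints itself, and produce them \emph{perfectly}, so that known hardness results apply. One of their steps \cite[Section 7.1]{GGY} treats an unsatisfiable gadget as a resource. If the gadget is relaxed just enough to become satisfiable, then every solution has to use the relaxation. This yields perfect pinning or perfect equality.

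We use a quantum relaxation. Given a classical constraint language~$\Gamma$, we allow each variable to abandon its classical value and move to a \emph{quantum sector}. Two variables in that sector satisfy a constraint by sharing a maximally entangled pair. An instance with no classical solution then pins its variables to the quantum sector, where we have placed a $\QMA$-complete interaction.

In~\cite{GGY} the unsatisfiable gadget has a size that is known in advance. Ours does not. A register cannot be maximally entangled with two others, so the relaxation is available only on instances of bounded degree. On such instances a constraint language can check the computation of a Turing machine, and the smallest useful gadget may be as large as a halting computation. (Monogamy of entanglement has been used to restrict the shape of quantum satisfiability instances in~\cite{Meiburg,RMN}.)

The difficulty lies in the converse. If there is no such gadget, we must show that the quantum sector is \emph{never} useful, even in a frustrated Hamiltonian of large degree with weights of both signs. To this end we replace an arbitrary quantum state by a random classical state in which every interaction, on every pair of sites, has exactly the same expectation. An approximation would not do, since the weights can magnify any error. The pairs which are almost maximally entangled form an instance of bounded degree, and we use a solution of this instance. The weakly entangled pairs may form a dense graph. For these we prove a second monogamy inequality, which expresses their correlations as inner products of short vectors. Grothendieck's inequality then turns the vectors into random signs, as in the local models of Ac\'in, Gisin and Toner~\cite{AGT}. The remaining errors lie on a bounded number of matchings, and each matching is corrected exactly.

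Finally, we want the dimension to stay fixed while $t$ varies. We therefore add a one-site term which forces the random classical state to set certain bits to~$1$ with probability~$t$. A fixed Turing machine rejects long strings of these bits whose density is above~$\Omega$.

\section{Port instances, lifted languages and pinning}\label{sec:lift}

\subsection{Port instances}

In this paper a \emph{constraint language} $\Gamma$ consists of a non-empty finite set $A$ of \emph{spins} and three functions $R_e,R_f,R_g:A^2\to\{0,1\}$. A \emph{field} is a function $\phi:A\to[-1,1]\cap\mathbb{Q}$.

\begin{definition}
A \emph{port instance} $I$ is a finite set $V$ with three partial injections $e,f,g$ from $V$ to $V$, none of which has a fixed point. For $r\in\{e,f,g\}$, the pairs $(v,r(v))$ are its \emph{$r$-arcs}. A \emph{solution} is a map $\sigma:V\to A$ such that $R_r(\sigma_u,\sigma_v)=1$ for every $r$ and every $r$-arc $(u,v)$.
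\end{definition}

Thus a port instance has degree at most six, and no constraint repeats a variable.

\begin{definition}
A port instance is \emph{balanced} for $(\Gamma,\phi)$ if it has a random solution $\sigma$ with $\Ex\,\phi(\sigma_v)=0$ for all $v\in V$. A \emph{certificate} is a vector $w\in\mathbb{Z}^V$ such that $\sum_vw_v\phi(\sigma_v)\geq1$ for every solution~$\sigma$.
\end{definition}

An instance is balanced precisely when the origin lies in the convex hull of the finitely many rational vectors $(\phi(\sigma_v))_{v\in V}$ given by its solutions. By linear programming duality, it is unbalanced if and only if it has a certificate. For an unsatisfiable instance, $w=0$ is a certificate.

\subsection{The lifted language}

Fix $(\Gamma,\phi)$ and put
\[D=64,\qquad K=2^{32},\qquad \theta=\frac{1}{4|A|}.\]
The space of a site is the direct sum of two sectors.
\begin{itemize}
\item The \emph{quantum sector} is $(\C^D)^{\otimes6}\otimes\C^2$. For each $r\in\{e,f,g\}$, one copy of $\C^D$ is the \emph{$r$-output} and another is the \emph{$r$-input}. The last factor is the \emph{logical qubit}.
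\item The \emph{classical sector} has one basis vector for each choice of a spin $\sigma\in A$, a sign $c\in\{\pm1\}$, numbers $a_r,b_r\in\{0,K\}$ for $r\in\{e,f,g\}$, and a pair $(x,z)\in\{(\pm2,0),(0,\pm2)\}$.
\end{itemize}
A \emph{block} of a system of sites is obtained by selecting, at each site, either the whole quantum sector or one classical basis vector. We call the site quantum or classical accordingly. All of the following interactions preserve every block.

Let $\Pi$ be the projector onto the maximally entangled vector $D^{-1/2}\sum_{p=1}^D|pp\rangle$. On two quantum sites, $\Pi_r$ denotes $\Pi$ applied to the $r$-output of the first and the $r$-input of the second. For each $r$, define a two-site interaction, in which primes refer to the second site, by
\begin{equation}\label{eq:hr}
h_r=\begin{cases}
1-\Pi_r&\text{if both sites are quantum,}\\
\theta\big(1-cc'R_r(\sigma,\sigma')\big)+(1-\theta)a_rb'_r&\text{if both sites are classical,}\\
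\theta+(1-\theta)a_r&\text{if only the first is classical,}\\
\theta+(1-\theta)b'_r&\text{if only the second is classical.}
\end{cases}
\end{equation}
Each $h_r$ is positive semidefinite. The one-site interaction $h_\phi$ is $\phi(\sigma)$ on a classical site and $0$ on a quantum site. Finally, let $\widehat X$ and $\widehat Z$ act as the numbers $x$ and $z$ on a classical site, and as $X$ and $Z$ on the logical qubit of a quantum site. Put
\[h_{\mathrm{log}}=\widehat X\otimes\widehat X+\widehat Z\otimes\widehat Z.\]
Checking each block gives $\|h_{\mathrm{log}}\|\leq4$.

\begin{definition}
The \emph{lifted language} is $\calS(\Gamma,\phi)=\{h_e,h_f,h_g,h_\phi,h_{\mathrm{log}}\}$. It is \emph{essentially classical} if every $\calS(\Gamma,\phi)$-Hamiltonian has a ground state which is a basis state with all sites classical.
\end{definition}

\begin{definition}
A \emph{perfect pinning gadget} is an $\{h_e,h_f,h_g,h_\phi\}$-Hamiltonian $P$ with integer weights, on at least one site, whose least eigenvalue is $0$ on the block in which all sites are quantum, and at least $1$ on every other block. The lifted language \emph{supports perfect pinning} if it has such a gadget.
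\end{definition}

Note that a perfect pinning gadget acts trivially on the logical qubits.

\section{The two main ingredients}\label{sec:sketch}

Our main technical theorem reduces a question about all weighted Hamiltonians to a question about classical instances of bounded degree.

\begin{theorem}\label{thm:alternative}
Let $\Gamma$ be a constraint language and let $\phi$ be a field.
\begin{enumerate}
\item If every port instance is balanced, then $\calS(\Gamma,\phi)$ is essentially classical.
\item Otherwise, $\calS(\Gamma,\phi)$ supports perfect pinning.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:alternative} in Section~\ref{sec:alternative}. The second ingredient shows that the classical question can have any right-computable threshold. It will be useful later to know the shape of the unbalanced instances.

\begin{definition}\label{def:triangle}
A \emph{triangle} is a port instance of the following form. For some $\ell\geq2$, it has a vertex $[i,j]$ for all $1\leq i\leq j\leq\ell$. For $i<j$ we have $f[i,j]=[i,j-1]$ and $g[i,j]=[i+1,j]$. Each vertex $[i,j]$ lies on an $e$-cycle of length at least two, whose other vertices are new and are called \emph{auxiliary}. There are no further arcs.
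\end{definition}

\begin{theorem}\label{thm:threshold}
Let $\Omega\in(0,1)$ be right-computable. There are a constraint language $\Gamma$ and functions $\phi',\phi'':A\to\{0,1\}$ such that the following hold for every rational $t\in[0,1]$, where $\phi_t=t\phi'-\phi''$.
\begin{enumerate}
\item If $t\leq\Omega$, then every port instance is balanced for $(\Gamma,\phi_t)$.
\item If $t>\Omega$, then some triangle is unbalanced for $(\Gamma,\phi_t)$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}. Together, the two theorems give a version of Theorem~\ref{thm:main} with five interactions. In Section~\ref{sec:final} we merge the five into one.

\section{Notation and known results}\label{sec:known}

For a finite set $V$, let $\Corr$ be the set of matrices $(\Ex\,\epsilon_i\epsilon'_j)_{i,j\in V}$, where the $\epsilon_i$ and $\epsilon'_j$ are jointly distributed random variables with values in $\{\pm1\}$. Multiplying all of the variables by one independent uniform sign shows that they can be taken to have mean zero. The set $\Corr$ is convex and closed under negation. Independent rounding shows that it contains $(p_iq_j)_{i,j}$ for all $p,q\in[-1,1]^V$. It also contains every matrix with entries in $[-1,1]$ that has at most one non-zero entry in each row and column: use an independent pair of mean-zero signs, with the required correlation, for each non-zero entry, and independent uniform signs elsewhere.

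The next lemma is the dual form of Grothendieck's inequality, together with the fact that the real Grothendieck constant is less than~$2$.

\begin{lemma}[\cite{Krivine}]\label{lem:groth}
If $\ub_i$ and $\vb_j$, for $i,j\in V$, are vectors of norm at most $1$ in a real Hilbert space, then $(\frac12\langle\ub_i,\vb_j\rangle)_{i,j}\in\Corr$.\qed
\end{lemma}

Our source of $\QMA$-hardness is the XY model, written in a rotated basis.

\begin{lemma}[\cite{CM}]\label{lem:xy}
For qubits, $\Ham{X\otimes X+Z\otimes Z}$ is $\QMA$-complete.\qed
\end{lemma}

We also use that $\Ham{\calS}$ is always in $\QMA$~\cite{KSV}, that Max-Cut is $\NP$-hard, and K\H{o}nig's theorem that a bipartite graph of maximum degree $\Delta$ is a union of $\Delta$ disjoint matchings.

\section{A lifted language is essentially classical or supports perfect pinning}\label{sec:alternative}

\subsection{Two monogamy inequalities}

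In this subsection and the next, $\psi$ is a unit vector in a system that contains, for each $i$ in a finite set $V$, an output register and an input register, both of dimension~$D$. Let $\Pi_{ij}$ be $\Pi$ applied to output $i$ and input $j$, and put
\[Q_{ij}=\langle\psi,\Pi_{ij}\psi\rangle\in[0,1].\]
The first inequality is standard.

\begin{lemma}\label{lem:star}
For $i\in V$ and non-empty $J\subseteq V$, we have $\sum_{j\in J}Q_{ij}\leq1+(|J|-1)/D$. The same bound holds for $\sum_{j\in J}Q_{ji}$.
\end{lemma}
\begin{proof}
For $j\neq j'$ we have $\Pi_{ij}\Pi_{ij'}\Pi_{ij}=D^{-2}\Pi_{ij}$, so $\|\Pi_{ij}\Pi_{ij'}\|=1/D$. Let $T$ be the row of operators $(\Pi_{ij})_{j\in J}$. Then $\|\sum_j\Pi_{ij}\|=\|TT^*\|=\|T^*T\|$. The entries of $T^*T$ have norm $1$ on the diagonal and $1/D$ elsewhere, which gives the bound. The second claim is symmetric.
\end{proof}

The second inequality allows coefficients of both signs. It is important that the vectors $\eta_j$ do not depend on~$i$.

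\begin{lemma}\label{lem:signed}
There are vectors $\eta_j$, for $j\in V$, with $\|\eta_j\|^2=1/D$, such that for all $i\in V$ and all real numbers $(\gamma_j)_{j\in V}$,
\[\Big(\sum_j\gamma_jQ_{ij}\Big)^2\leq\sum_j\gamma_j^2Q_{ij}+\Big\|\sum_j\gamma_j\eta_j\Big\|^2.\]
\end{lemma}
\begin{proof}
Let $E^j_{pq}$ be the matrix unit $|p\rangle\langle q|$ on input~$j$, and let $\eta_j=\frac1D\bigoplus_{p,q}E^j_{pq}\psi$. Then $\|\eta_j\|^2=D^{-2}\sum_{p,q}\langle\psi,E^j_{qq}\psi\rangle=1/D$.

Fix $i$ and expand $\psi=\sum_q|q\rangle\otimes\psi_q$ along output~$i$. Since $\Pi_{ij}=\frac1D\sum_{p,q}|p\rangle\langle q|\otimes E^j_{pq}$, we have
\begin{equation}\label{eq:Q}
Q_{ij}=\frac1D\sum_{q,s}\langle\psi_q,E^j_{qs}\psi_s\rangle.
\end{equation}
Put $B=\sum_j\gamma_j\Pi_{ij}$ and $B_{pq}=\frac1D\sum_j\gamma_jE^j_{pq}$. Then $B=\sum_{p,q}|p\rangle\langle q|\otimes B_{pq}$ and $B_{pq}^*=B_{qp}$, so
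\begin{equation}\label{eq:square}
\Big(\sum_j\gamma_jQ_{ij}\Big)^2=\langle\psi,B\psi\rangle^2\leq\|B\psi\|^2=\sum_{p,q,s}\langle\psi_q,B_{qp}B_{ps}\psi_s\rangle.
\end{equation}
We now exchange the two factors. Operators on different inputs commute, and $[E^j_{qp},E^j_{ps}]=E^j_{qs}-\delta_{qs}E^j_{pp}$. Therefore
\[\sum_p[B_{qp},B_{ps}]=\sum_j\gamma_j^2\Big(\frac{E^j_{qs}}{D}-\frac{\delta_{qs}}{D^2}\Big).\]
By~\eqref{eq:Q}, the right-hand side of~\eqref{eq:square} is thus equal to
\[\sum_j\gamma_j^2(Q_{ij}-D^{-2})+\sum_{p,q,s}\langle B_{sp}\psi_q,B_{qp}\psi_s\rangle.\]
By the Cauchy--Schwarz inequality, the last sum has absolute value at most
\[\sum_{p,q,s}\|B_{sp}\psi_q\|^2=\sum_{p,s}\|B_{sp}\psi\|^2=\Big\|\sum_j\gamma_j\eta_j\Big\|^2.\qedhere\]
\end{proof}

\subsection{Simulating entanglement exactly}

Call an ordered pair $(i,j)$ of distinct elements of $V$ \emph{light} if $Q_{ij}\leq3/64$, and \emph{heavy} otherwise. Call a heavy pair \emph{tight} if $Q_{ij}>3/4$.

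\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item The tight pairs form a partial injection without fixed points.
\item The heavy pairs form a bipartite graph, between outputs and inputs, of maximum degree at most $31$.
\item There is a matrix $T$ with $|T_{ij}|\leq1/4$ and $2T\in\Corr$ such that $T_{ij}=Q_{ij}$ for every light pair.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:star}, two tight pairs with a common register would give $3/2<1+1/64$. Similarly, $m\geq1$ heavy pairs with a common register give $3m/64<1+(m-1)/64$, so $m\leq31$.

For Item~3, take the vectors $\eta_j$ from Lemma~\ref{lem:signed} and regard their space as a real Hilbert space. Let $\vb_j=\sqrt{3/64}\,\mathbf{e}_j\oplus\eta_j$, where the $\mathbf{e}_j$ are orthonormal. Then $\|\vb_j\|^2=3/64+1/64=1/16$. Fix $i$, and let $J_i$ be the set of those $j$ for which $(i,j)$ is light. For coefficients supported on $J_i$, Lemma~\ref{lem:signed} gives
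\[\Big|\sum_{j\in J_i}\gamma_jQ_{ij}\Big|\leq\Big\|\sum_{j\in J_i}\gamma_j\vb_j\Big\|.\]
So $\vb_j\mapsto Q_{ij}$ defines a linear functional of norm at most~$1$ on the span of $\{\vb_j\mid j\in J_i\}$. Let $\ub_i$ be the vector which represents it, and put $T_{ij}=\langle\ub_i,\vb_j\rangle$ for all $i,j$. Then $|T_{ij}|\leq1/4$, and Lemma~\ref{lem:groth}, applied to the vectors $\ub_i$ and $4\vb_j$, shows that $2T\in\Corr$.
\end{proof}

We can now match the first two lines of~\eqref{eq:hr}.

\begin{lemma}\label{lem:simulate}
Let $R:A^2\to\{0,1\}$ and $\sigma:V\to A$. Suppose that $R(\sigma_i,\sigma_j)=1$ for every tight pair $(i,j)$. Then there are random variables $a_i,b_i\in\{0,K\}$, for $i\in V$, each of mean~$1$, such that for all distinct $i,j\in V$,
\begin{equation}\label{eq:simulate}
\theta\big(1-R(\sigma_i,\sigma_j)\big)+(1-\theta)\,\Ex[a_ib_j]=1-Q_{ij}.
\end{equation}
\end{lemma}
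\begin{proof}
Write $\rho_{ij}=R(\sigma_i,\sigma_j)$. Equation~\eqref{eq:simulate} says that $\Ex[a_ib_j]$ should equal
\[N_{ij}:=1+\frac{\theta\rho_{ij}-Q_{ij}}{1-\theta}.\]
Since $\theta\leq1/4$, we have $N_{ij}\leq4/3$. We also have $N_{ij}\geq0$ for $i\neq j$. Indeed, if $\rho_{ij}=1$ then this follows from $Q_{ij}\leq1$, and if $\rho_{ij}=0$ then the pair is not tight, so $Q_{ij}\leq3/4\leq1-\theta$.

We first deal with the light pairs. The identity $\rho_{ij}=\sum_{\alpha\in A}\mathbf{1}\{\sigma_i=\alpha\}\,R(\alpha,\sigma_j)$ shows that $\rho/|A|\in\Corr$. With $T$ as in Lemma~\ref{lem:structure}, put
\[Y^0=\frac{\theta\rho-T}{1-\theta}=\frac{1}{4(1-\theta)}\cdot\frac{\rho}{|A|}+\frac{1}{2(1-\theta)}\cdot(-2T).\]
The two coefficients add up to at most~$1$, and $\Corr$ is convex and contains the zero matrix. Hence $Y^0\in\Corr$. We have $1+Y^0_{ij}=N_{ij}$ for light pairs, and $1+Y^0_{ij}\geq2/3$ for all pairs.

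Next we correct the heavy pairs. Partition them into matchings $M_1,\ldots,M_{31}$, some of which may be empty. For $1\leq l\leq31$, let
\[Y^l_{ij}=\frac{N_{ij}}{1+Y^0_{ij}}-1\quad\text{if }(i,j)\in M_l,\qquad Y^l_{ij}=0\quad\text{otherwise.}\]
The fraction lies in $[0,2]$, so $Y^l\in\Corr$. By construction, $N_{ij}=\prod_{l=0}^{31}(1+Y^l_{ij})$ for all $i\neq j$.

Independently for $l=0,\ldots,31$, choose mean-zero signs $\epsilon_{i,l}$ and $\epsilon'_{j,l}$ with $\Ex\,\epsilon_{i,l}\epsilon'_{j,l}=Y^l_{ij}$. Set
\[a_i=\prod_{l=0}^{31}(1+\epsilon_{i,l}),\qquad b_j=\prod_{l=0}^{31}(1+\epsilon'_{j,l}).\]
These variables take values in $\{0,2^{32}\}$ and have mean~$1$, and $\Ex[a_ib_j]=\prod_l(1+Y^l_{ij})=N_{ij}$.
\end{proof}

\subsection{The case where every port instance is balanced}

\begin{lemma}\label{lem:classical}
If every port instance is balanced for $(\Gamma,\phi)$, then $\calS(\Gamma,\phi)$ is essentially classical.
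\end{lemma}
\begin{proof}
Let $H$ be an $\calS(\Gamma,\phi)$-Hamiltonian. Since $H$ preserves the blocks, it has a ground state inside a single block. Let $V$ be the set of quantum sites of this block and let $\psi$ be their state. We keep the other sites as they are, and give the sites of $V$ random classical values as follows.

For each $r\in\{e,f,g\}$, define the matrix $Q^r$ from the $r$-outputs and $r$-inputs, and take its tight pairs as $r$-arcs. By Lemma~\ref{lem:structure}, this makes $V$ into a port instance.
\begin{itemize}
\item Choose a random solution $\sigma$ of this instance with $\Ex\,\phi(\sigma_i)=0$ for all $i\in V$.
\item Conditioned on $\sigma$, choose the numbers $a_r$ and $b_r$ at the sites of $V$ by applying Lemma~\ref{lem:simulate} to $Q^r$ and $R_r$.
\item Choose one uniform sign $c$, independently of everything else, and give it to all sites of~$V$.
\item Measure each logical qubit of $\psi$ in the $X$ basis or the $Z$ basis, choosing the bases uniformly and independently. If the outcome is $s\in\{\pm1\}$, set $(x,z)=(2s,0)$ in the first case and $(x,z)=(0,2s)$ in the second.
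\end{itemize}

We claim that every term of $H$ keeps its expectation. This is clear for terms which avoid~$V$.

Consider a term $h_r(i,j)$. If both sites are in $V$, then the product of their signs is~$1$, so by~\eqref{eq:simulate} the new expectation is $1-Q^r_{ij}$, as required. If only $j$ is in $V$, then the sign at $j$ has mean zero and is independent of $\sigma$, and the number $b_r$ at $j$ has mean one. So the second line of~\eqref{eq:hr} averages to the third. If only $i$ is in $V$, it averages to the fourth in the same way.

A term $h_\phi(i)$ with $i\in V$ has expectation zero both before and after the replacement. Finally, for distinct $i,j\in V$, the measurement gives $\Ex\,x_i=\langle\psi,X_i\psi\rangle$ and $\Ex[x_ix_j]=\langle\psi,X_iX_j\psi\rangle$, and likewise for $z$ and $Z$. So the terms $h_{\mathrm{log}}$ keep their expectations too.

The random basis state therefore has expected energy $\lambda(H)$, whatever the weights are. At least one of its outcomes is a ground state.
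\end{proof}

\subsection{The case where some port instance is unbalanced}

Here the unbalanced instance itself is the pinning gadget.

\begin{lemma}\label{lem:pinning}
Let $I$ be a connected port instance with a certificate $w$, and let $W=\sum_v|w_v|$. Then
\[P_I=\frac{W+1}{\theta}\sum_{r}\ \sum_{r\text{-arcs }(u,v)}h_r(u,v)+\sum_vw_v\,h_\phi(v)\]
is a perfect pinning gadget. In every ground state of $P_I$, the two registers joined by any arc are maximally entangled.
\end{lemma}
\begin{proof}
The weights are integers, since $1/\theta=4|A|$. Suppose first that all sites are quantum. Then the second sum vanishes, and the first is a positive combination of the operators $1-\Pi_r$. As $e$, $f$ and $g$ are partial injections, no register is used by two arcs. So the least eigenvalue is~$0$, and it is attained exactly when every arc carries a maximally entangled pair.

In every other block the second sum is at least $-W$. If there are sites of both kinds, then some arc joins sites of different kinds, because $I$ is connected. If all sites are classical and their spins do not form a solution, then some $r$-arc has $R_r=0$. In either case, \eqref{eq:hr} shows that this arc has $h_r\geq\theta$, so the energy is at least $(W+1)-W=1$. Lastly, if all sites are classical and their spins form a solution, then the first sum is non-negative and the second is at least~$1$, because $w$ is a certificate.
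\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
Item~1 is Lemma~\ref{lem:classical}. A disjoint union of balanced instances is balanced. So in Item~2 some connected instance is unbalanced. It has a certificate, and Lemma~\ref{lem:pinning} applies.
\end{proof}

\section{A constraint language with a prescribed threshold}\label{sec:threshold}

In this section we prove Theorem~\ref{thm:threshold}. Let $\omega_1\geq\omega_2\geq\cdots$ be a computable sequence of rationals with limit~$\Omega$. Let $L$ be the decidable set of non-empty binary strings $y$ which contain more than $|y|\,\omega_{|y|}+1$ ones.

The tools in this section are adapted from earlier work. Local labelling rules were used to encode computations by Naor and Stockmeyer~\cite{NS}, and machines which reject strings of excessive density were used by Hochman and Meyerovitch~\cite{HM} to realise right-computable entropies. Our rules have to remain satisfiable on every port instance, including those which do not resemble a grid.

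\subsection{Types of strings}

We call $0$, $1$ and $\sqcup$ \emph{letters}, and we call the first two \emph{bits}. For a string $s$ of at least two letters, $s'$ is $s$ without its last letter and $s''$ is $s$ without its first letter. The next lemma is a version of the standard simulation of Turing machines by trellis automata~\cite{CGS}.

\begin{lemma}\label{lem:types}
There is a map $\tp$ from non-empty strings of letters to a finite set of \emph{types}, some of which are called \emph{forbidden}, with the following properties.
\begin{enumerate}
\item The type of a letter is that letter, and the type of a longer string is not a letter.
\item There is a partial function $\delta$ such that $\tp(s)=\delta(\tp(s'),\tp(s''))$ whenever $|s|\geq2$. It is defined only on pairs which arise in this way.
\item If $\tp(s)$ is forbidden, then $s=\sqcup^m\,y\,\sqcup^{m'}$ with $m,m'\geq1$ and $y\in L$.
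\item If $y\in L$, then $\tp(\sqcup^m\,y\,\sqcup^{m'})$ is forbidden for some $m,m'\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Turing machine for $L$ with one two-way infinite tape, which remains stationary once it has accepted. Simulate it in the usual way by a cellular automaton of radius one. The alphabet of the automaton contains the three letters. Its first step converts letters into tape symbols, and places a head on each bit whose left neighbour is~$\sqcup$.

Applying the local rule to all triples of consecutive symbols shortens a string by two. Repeat this until one or two symbols remain, and call the result $\apex(s)$. If $|s|$ is even, then $\apex(s)$ is the concatenation of the symbols $\apex(s')$ and $\apex(s'')$. If $|s|\geq3$ is odd, then $\apex(s')=\alpha\beta$ and $\apex(s'')=\beta\gamma$ for some symbols $\alpha,\beta,\gamma$, and $\apex(s)$ is the value of the local rule on $\alpha\beta\gamma$.

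For $|s|\geq2$, let $\tp(s)$ record $\apex(s)$, the first and last letters of $s$, and whether $s$ has zero, one or several maximal runs of bits. These data can be computed from the corresponding data for $s'$ and $s''$, which gives Item~2. A type is forbidden if the first and last letters are $\sqcup$, there is exactly one run, and $\apex(s)$ contains an accepting head.

If $s=\sqcup^m\,y\,\sqcup^{m'}$ with $y$ binary and $m,m'\geq1$, then $s$ is a segment of the initial tape for the input~$y$. So $\apex(s)$ is part of the true space-time diagram, which gives Item~3. For Item~4, take a sufficiently long segment centred on the cell where the machine accepts.
\end{proof}

\subsection{Labelling rules}

A vertex $v$ of a port instance is \emph{blank} if $e^2(v)=v$, \emph{binary} if $e^3(v)=v$, and \emph{inner} if $e^5(v)=v$. Whenever we write such an equation, it includes the assertion that both sides are defined. Since $e$ has no fixed point and $2$, $3$, $5$ are pairwise coprime, a vertex has at most one of these three kinds.

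Let $\Sigma$ consist of the types and a further symbol~$\bot$. A labelling $\tau:V\to\Sigma$ is \emph{valid} if the following rules hold at every vertex~$v$.
\begin{enumerate}
\item[(R1)] If $v$ is blank, then $\tau(v)=\sqcup$.
\item[(R2)] If $v$ is binary, then $\tau(v)$ is a bit.
\item[(R3)] Suppose that $v$ is inner, that $f(v)$ and $g(v)$ are defined, and that $\delta$ is defined on the pair of their labels. Suppose also that both of these labels are letters, or that $g(f(v))=f(g(v))$. Then $\tau(v)=\delta(\tau(f(v)),\tau(g(v)))$.
\item[(R4)] The label $\tau(v)$ is not a forbidden type.
\end{enumerate}

The rules can be expressed by binary constraints, using the method of local views from~\cite{HH,DM}.

\begin{lemma}\label{lem:compile}
There are a constraint language $\Gamma$ and a map $\mathrm{lab}:A\to\Sigma$ such that, for every port instance, the valid labellings are exactly the maps $v\mapsto\mathrm{lab}(\sigma_v)$ with $\sigma$ a solution.
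\end{lemma}
\begin{proof}
Let $\calW$ be the set of words of length at most five over $\{e,f,g\}$, including the empty word~$\varepsilon$. For $p\in\calW$, let $v\cdot p$ be the vertex reached from $v$ by following $p$ from left to right, if it exists. A \emph{view} is a partial map
\[\alpha:\calW\to\Sigma\times\{1,\ldots,|\calW|^2+1\}\]
which is defined at~$\varepsilon$. The two coordinates of $\alpha(p)$ are called its label and its name.

We interpret the rules in a view as follows. The statement that $v\cdot p$ exists means that $\alpha(p)$ is defined. The equation $v\cdot p=v\cdot p'$ means that $\alpha(p)$ and $\alpha(p')$ are defined and equal. The value $\tau(v\cdot p)$ means the label of $\alpha(p)$. Let $A$ be the set of views which satisfy (R1)--(R4), and let $\mathrm{lab}(\alpha)$ be the label of $\alpha(\varepsilon)$. Put $R_r(\alpha,\alpha')=1$ if and only if, for every word $p$ of length at most four, $\alpha(rp)$ and $\alpha'(p)$ are equal or both undefined.

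Let $\tau$ be valid. Say that two distinct vertices conflict if they have the form $v\cdot p$ and $v\cdot p'$ for some $v$ and some $p,p'\in\calW$. By injectivity, a vertex has at most $|\calW|^2$ conflicts. So we can greedily choose names such that conflicting vertices have different names. Let $\sigma_v(p)$ be the label and name of $v\cdot p$, whenever this vertex exists. Every statement in the rules has the same truth value in $\sigma_v$ as in the instance. Thus $\sigma_v\in A$, and $\sigma$ is a solution which induces~$\tau$.

Conversely, let $\sigma$ be a solution and put $\tau(v)=\mathrm{lab}(\sigma_v)$. By induction on the length of $p\in\calW$, we have $\sigma_v(p)=\sigma_{v\cdot p}(\varepsilon)$ whenever $v\cdot p$ exists. The hypotheses of the rules assert only that certain vertices exist, coincide or have certain labels. So a hypothesis which holds in the instance also holds in $\sigma_v$. The conclusion then holds in $\sigma_v$, and hence in the instance.
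\end{proof}

Fix this language $\Gamma$. Let $\phi'(\alpha)$ indicate that $\mathrm{lab}(\alpha)$ is a bit, and let $\phi''(\alpha)$ indicate that $\mathrm{lab}(\alpha)=1$. Thus $\phi_t(\alpha)=t-\mathrm{lab}(\alpha)$ if the label is a bit, and $\phi_t(\alpha)=0$ otherwise.

\subsection{Below the threshold}

\begin{lemma}\label{lem:below}
If $0\leq t\leq\Omega$, then every port instance is balanced for $(\Gamma,\phi_t)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compile}, it suffices to find a random valid labelling in which only binary vertices receive bits, and each of them receives $1$ with probability~$t$.

Give the label $\sqcup$ to the blank vertices. The partial injection $\pi=g\circ f^{-1}$, restricted to the binary vertices, partitions them into maximal paths and cycles. List each path or cycle in order as $v_1,\ldots,v_q$. Choose $\xi$ uniformly in $[0,1)$ and put
\[\tau(v_i)=\lfloor it+\xi\rfloor-\lfloor(i-1)t+\xi\rfloor.\]
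This is a bit with mean~$t$. The number of ones on a maximal path with $q$ vertices is $\lfloor qt+\xi\rfloor\leq q\omega_q+1$. Hence no maximal path spells a member of~$L$.

Now repeat the following step for as long as possible. Choose an unlabelled inner vertex for which the hypotheses of (R3) hold with the labels assigned so far, and label it as (R3) requires. At the end, give the label $\bot$ to all unlabelled vertices. Rules (R1)--(R3) hold, since labels are never changed and $\delta$ is undefined on pairs containing~$\bot$. Inner vertices do not receive letters, by Lemma~\ref{lem:types}. It remains to check (R4).

We associate with each vertex $v$ whose label is not $\bot$ a non-empty sequence $U(v)$ of blank or binary vertices, with the following properties.
\begin{itemize}
\item Each entry of $U(v)$ after the first is the image under $\pi$ of the preceding entry.
\item The label $\tau(v)$ is the type of the string spelled by $U(v)$.
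\item If $v$ is inner, then deleting the last entry of $U(v)$ gives $U(f(v))$, and deleting the first entry gives $U(g(v))$.
\end{itemize}
For blank and binary vertices take $U(v)=(v)$. Treat the inner vertices in the order in which they were labelled. A pair in the domain of $\delta$ consists of two letters or of two non-letters. If $f(v)$ and $g(v)$ are labelled by letters, take $U(v)=(f(v),g(v))$. Otherwise both are inner, and $g(f(v))=f(g(v))$. Call this vertex $u$. By induction, $U(u)$ is both $U(f(v))$ without its first entry and $U(g(v))$ without its last entry. Let $U(v)$ be $U(f(v))$ followed by the last entry of $U(g(v))$. In both cases the first and third properties are immediate, and the second follows from Item~2 of Lemma~\ref{lem:types}.

Suppose that $\tau(v)$ is forbidden. By Item~3 of Lemma~\ref{lem:types}, the sequence $U(v)$ spells $\sqcup^m\,y\,\sqcup^{m'}$ with $m,m'\geq1$ and $y\in L$. The binary vertices which spell $y$ are preceded and followed, under $\pi$, by blank vertices. They therefore form a maximal path, which is a contradiction.
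\end{proof}

\subsection{Above the threshold}

\begin{lemma}\label{lem:above}
If $\Omega<t\leq1$, then some triangle is unbalanced for $(\Gamma,\phi_t)$.
\end{lemma}
\begin{proof}
Choose $q$ with $q(t-\omega_q)\geq2$. There are finitely many strings of length~$q$. So, by Item~4 of Lemma~\ref{lem:types}, there is an $m\geq1$ such that, for every $y\in L$ of length $q$, some substring of $\sqcup^m\,y\,\sqcup^m$ has a forbidden type.

Take a triangle with $\ell=q+2m$. Choose the lengths of its $e$-cycles so that $[i,i]$ is binary for $m<i\leq m+q$, the other vertices $[i,i]$ are blank, and $[i,j]$ is inner for $i<j$. Let $w$ be the indicator vector of the $q$ binary vertices of the form $[i,i]$.

Consider any solution, and let $\tau$ be the corresponding valid labelling. By (R1) and (R2), the vertices $[1,1],\ldots,[\ell,\ell]$ spell $\sqcup^m\,y\,\sqcup^m$ for some binary string $y$ of length~$q$. If $j\geq i+2$, then $g(f[i,j])=[i+1,j-1]=f(g[i,j])$. So, by (R3) and induction on $j-i$, the label of $[i,j]$ is the type of the substring in positions $i,\ldots,j$. Rule (R4) now gives $y\notin L$. Hence
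\[\sum_vw_v\phi_t(\sigma_v)=qt-\sum_{i=1}^qy_i\geq qt-q\omega_q-1\geq1,\]
and $w$ is a certificate.
\end{proof}

Lemmas~\ref{lem:below} and~\ref{lem:above} together prove Theorem~\ref{thm:threshold}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

Take $\Gamma$ and $\phi_t$ from Theorem~\ref{thm:threshold}, and write $\calS_t=\calS(\Gamma,\phi_t)$. Only the interaction $h_{\phi_t}$ depends on~$t$, and it does so affinely.

To merge the five interactions, enlarge each site by a tensor factor $\C^6$, whose basis vectors are the \emph{colours} $0,\ldots,5$. Let $d$ be the resulting dimension. The interaction $G_t$ preserves the colours of both sites. When they are $\kappa$ and $\kappa'$, it acts on the remaining factors as the operator $G^{\kappa\kappa'}$ in row $\kappa$ and column $\kappa'$ of the following table.
\[
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\\hline
0&\Lambda&-1&-2&-3&-4&-5\\
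1&1&h_f&h_g&h_e&h_e&h_{\phi_t}\otimes1\\
2&4&h_g&h_f&h_e&h_e&h_{\phi_t}\otimes1\\
3&9&h_e&h_e&h_e&h_e&h_{\phi_t}\otimes1\\
4&16&h_e&h_e&h_e&h_{\mathrm{log}}&h_{\phi_t}\otimes1\\
5&25&0&0&0&0&0
\end{array}
\]
Numbers stand for multiples of the identity, and $\Lambda=K^2+2$. Every other entry has norm at most $\Lambda-1$, so $\|G_t\|=\Lambda$. The matrix $G_t$ has the form $G_0+tG_1$, with $G_0$ and $G_1$ symmetric and rational.

A \emph{colouring} of an $\calS_t$-Hamiltonian gives each site $v$ a colour $\kappa(v)\in\{1,2,3,4\}$, in such a way that each two-site term on a pair $(u,v)$ uses the interaction $G^{\kappa(u)\kappa(v)}$.

\begin{lemma}\label{lem:merge}
Given an $\calS_t$-Hamiltonian $H$ with integer weights and a colouring, we can compute in polynomial time a $G_t$-Hamiltonian $H'$ with integer weights and an integer $C$ such that $\lambda(H')=\lambda(H)+C$. In every ground state of $H'$, the sites of $H$ have their prescribed colours, and their remaining factors are supported on the ground space of~$H$.
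\end{lemma}
\begin{proof}
Add a site $o$ and put $\kappa(o)=5$. Replace each two-site interaction of $H$ by $G_t$, and each $h_{\phi_t}(v)$ by $G_t(v,o)$. The result $H_1$ agrees with $H$ when all sites have their prescribed colours. Let $W_1$ be its total weight. Add two more sites $u$ and $u'$, and let
\[H_2=H_1+(2\Lambda W_1+1)\sum_{v\neq u,u'}\big(G_t(v,u)+2\kappa(v)\,G_t(u,v)\big).\]
Let $W_2$ be the total weight of $H_2$, and put $H'=H_2-(2\Lambda W_2+1)\,G_t(u,u')$. All weights are polynomially bounded, and $H'$ preserves the colours.

The operator $-G_t(u,u')$ equals $-\Lambda$ if both sites have colour~$0$, and is at least $-\Lambda+1$ otherwise. Since $\|H_2\|\leq\Lambda W_2$, both sites have colour~$0$ in every ground state. Given this, the summand for $v$ equals $(k-\kappa(v))^2-\kappa(v)^2$ if $v$ has colour $k\geq1$, and is positive if $v$ has colour~$0$. It is therefore minimised by $k=\kappa(v)$, with a margin of at least~$1$. Since $\|H_1\|\leq\Lambda W_1$, every site has its prescribed colour in every ground state. With these colours, $H'$ acts as $H+C$, where $C=-(2\Lambda W_1+1)\sum_{v\neq u,u'}\kappa(v)^2-(2\Lambda W_2+1)\Lambda$.
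\end{proof}

We now restate and prove the main theorem.

\begin{thmmain}
\statemain
\end{thmmain}
\begin{proof}
We take the two items in turn.
\begin{enumerate}
\item Let $t\leq\Omega$. By Theorems~\ref{thm:alternative} and~\ref{thm:threshold}, the language $\calS_t$ is essentially classical. A $G_t$-Hamiltonian has a ground state in which every site has a definite colour. Once the colours are fixed, it acts as an $\calS_t$-Hamiltonian plus a constant. So it has a ground state which is a basis state. The energy of a basis state can be computed exactly in polynomial time, and hence $\Ham{G_t}$ is in $\NP$.

For hardness, take a graph with edge set $E$ and let $H=\sum_{ij\in E}h_{\mathrm{log}}(i,j)$. To find $\lambda(H)$ it suffices to consider classical sites. The four possible pairs $(x,z)$ are $(\epsilon+\epsilon',\epsilon-\epsilon')$ with $\epsilon,\epsilon'\in\{\pm1\}$, and in these coordinates
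\[x_ix_j+z_iz_j=2(\epsilon_i\epsilon_j+\epsilon'_i\epsilon'_j).\]
Thus $\lambda(H)=4|E|-8\mu$, where $\mu$ is the size of a maximum cut. Giving all sites colour~$4$ is a colouring of $H$, so Lemma~\ref{lem:merge} reduces Max-Cut to $\Ham{G_t}$.

\item Let $t>\Omega$. By Theorem~\ref{thm:threshold}, there is an unbalanced triangle $I$. It is connected and has a certificate. Let $P=P_I$ be the perfect pinning gadget of Lemma~\ref{lem:pinning}. Its size depends only on~$t$.

Give the vertex $[i,j]$ colour $1$ if $i$ is odd and colour $2$ if $i$ is even. Give colour $4$ to one auxiliary vertex, called the \emph{terminal}, and colour $3$ to the other auxiliary vertices. Among the vertices $[i,j]$, the $f$-arcs preserve the colour and the $g$-arcs change it. Every $e$-arc has an auxiliary endpoint, and none joins two vertices of colour~$4$. So this is a colouring of~$P$. By Lemmas~\ref{lem:pinning} and~\ref{lem:merge}, we obtain a $G_t$-Hamiltonian in which every ground state has a maximally entangled pair shared between two sites. It has no product ground state.

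Now let $H_0=\sum_{i,j}w_{ij}(X_iX_j+Z_iZ_j)$ be a Hamiltonian on $n$ qubits, with integer weights and total weight $W\geq1$. Take disjoint copies $P_1,\ldots,P_n$ of $P$, with terminals $v_1,\ldots,v_n$, and put
\[H=\sum_{i,j}w_{ij}\,h_{\mathrm{log}}(v_i,v_j)+8W\sum_{i=1}^nP_i.\]
In the block where all sites are quantum, the first sum acts as $H_0$ on the logical qubits of the terminals. The second acts only on inputs and outputs, and has least eigenvalue~$0$. So the least eigenvalue of $H$ on this block is $\lambda(H_0)\leq2W$. On every other block it is at least $8W-4W=4W$. Hence $\lambda(H)=\lambda(H_0)$.

The terminals have colour~$4$, so the colourings of the $P_i$ combine into a colouring of~$H$. By Lemmas~\ref{lem:xy} and~\ref{lem:merge}, the problem $\Ham{G_t}$ is $\QMA$-hard. It also belongs to $\QMA$.\qedhere
\end{enumerate}
\end{proof}

It remains to choose $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
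Let $\mathcal{H}\subseteq\{1,2,\ldots\}$ be the set of indices of Turing machines which halt on empty input, and let
\[\Omega=\frac12-\sum_{i\in\mathcal{H}}4^{-i}.\]
Then $\Omega\in(0,1)$. Restricting the sum to the machines $i\leq q$ which halt within $q$ steps shows that $\Omega$ is right-computable. Take $d$, $G_0$ and $G_1$ from Theorem~\ref{thm:main}.

If $\QMA\neq\NP$, then no problem is complete for both classes. An algorithm as in the statement, applied to $G_0+tG_1$, would therefore decide whether $t\leq\Omega$ for any rational $t\in[0,1]$. By bisection we could compute $\Omega$ to any precision. The base-four digits of $\frac12-\Omega$ are all $0$ or $1$, so we could recover them and decide membership in~$\mathcal{H}$. This is impossible.
\end{proof}

The same bisection applies to an algorithm which decides whether all $G$-Hamiltonians have product ground states. By Theorem~\ref{thm:main}, that question is undecidable with no complexity assumption.

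\end{document}
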